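# Finite Sections of Nonnegative Matrices and Strong Positive Recurrence

Claude

*Autonomous unpublished manuscript*

ABSTRACT. Let $M$ be an infinite, irreducible, aperiodic nonnegative matrix and let $M_n$ be its $n\times n$ corner. Savchenko conjectured that $M$ is strongly positive recurrent if and only if the $M_n$ have a uniform spectral gap. We show that this is false: a transient matrix, even a pentadiagonal one, may have sections with a single nonzero eigenvalue. Moreover a transient and a strongly positive recurrent matrix may have the same $\det(z-M_n)$ for every $n$, so no spectral characterization exists in general. We then give sufficient conditions for recurrence and for positive recurrence in terms of the spectra of the $M_n$, valid without any assumption on the shape of $M$. In the presence of a uniform gap, summable convergence of the Perron roots implies positive recurrence and geometric convergence implies strong positive recurrence. Neither rate can be weakened. For Hessenberg and band matrices this yields a necessary and sufficient spectral condition for strong positive recurrence.

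CONTENTS

1. Infinite matrices and their sections.
2. A comparison inequality for finite matrices.
3. Spectral criteria for recurrence.
4. Sections with a uniform gap.
5. Almost triangular matrices.
6. Sections with a single nonzero eigenvalue.
7. Symmetric matrices and Leslie matrices.

How much of the Perron–Frobenius theory of an infinite nonnegative matrix can be read off from its finite sections? Vere-Jones [**V1**], [**V2**] sorted irreducible matrices into transient, null recurrent and positive recurrent ones. Within the last class lie the strongly positive recurrent matrices, whose normalized powers converge geometrically and which behave most like finite matrices (see [**GS**], [**Sw**]). Seneta [**Se1**] showed that the Perron roots $\lambda_n$ of the sections increase to the Perron value $\lambda$ of the whole matrix. It is an old problem, discussed in [**S1**] and [**S2**], to relate the class of the matrix to the spectra of its sections.

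The closest earlier work is Savchenko's paper [**S2**]. He proves that for a Hessenberg matrix positive recurrence makes $\lambda-\lambda_n$ summable, and strong positive recurrence makes it decay geometrically. He also shows that geometric decay alone does not even imply recurrence, already for tridiagonal matrices. He therefore asks how strong positive recurrence can be characterized by the spectra of the sections, and conjectures an answer: it should hold exactly when there is $\delta>0$ such that, for every $n$, all eigenvalues of $M_n$ but $\lambda_n$ lie in the disc of radius $\lambda-\delta$. As he recalls, this condition has long been known to be necessary. He proves that it is sufficient for Leslie matrices.

Our purpose is to answer this question. The answer has three parts:

- the conjecture is false, and for general matrices no condition on the spectra of the sections can replace it (6.3);
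- the gap does force a recurrence property when it is combined with a rate of convergence of $\lambda_n$, and we find which rates are needed (4.1 and 6.4);
- for Hessenberg and band matrices, where the conjecture is still false, strong positive recurrence is equivalent to the gap *together with* geometric convergence (5.3).

The positive results come from an inequality for finite matrices (Theorem 2.3). It bounds the proportion of mass that a Perron distribution can lose at any site when the matrix is increased. The bound involves only the change in the Perron root and Kemeny's constant, both of which are functions of the eigenvalues. Kemeny's constant is known to control the perturbation of stationary distributions of stochastic matrices [**Se3**], [**H**]. What we need is an entrywise estimate, for matrices that are not stochastic, in which the size of the perturbation is itself measured spectrally. Applied to consecutive sections, it gives criteria for recurrence and positive recurrence that do not require a gap (Theorem 3.2).

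With $\lambda$ normalized to $1$, the situation in the presence of a gap is the following.

| If $1-\lambda_n$ is | then $M$ is | Sharpness |
|---|---|---|
| exponentially small | strongly positive recurrent | every other sequence admits a counterexample |
| summable | positive recurrent | every other sequence admits a counterexample |
| $o(1/n)$ | recurrent | false for $1-\lambda_n\sim c/n$ with $c>1$ |

*Diagram: what a uniform gap implies. The last column refers to strictly increasing sequences.*

The first counterexample is the transition matrix of a classical Markov chain, the random exchange process [**HN**], whose recurrence criterion is well known (see [**Z**] and the references there). The point we add is that each of its sections has only one nonzero eigenvalue. A two-sided variant produces a pentadiagonal example. The bandwidth cannot be reduced further, because the conjecture does hold for tridiagonal matrices. We end by proving a second conjecture from [**S2**], which concerns Leslie matrices.

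We do not know the best constant in the recurrence criterion 4.1.i. For sections with a single nonzero eigenvalue, however, 6.4 gives an exact test.

## 1. Infinite matrices and their sections.

**1.1. Standing Hypothesis.** Unless otherwise stated,

(i) $M=\{M(i,j)\}_{i,j\ge1}$ is an irreducible aperiodic matrix with nonnegative entries,

(ii) $M_n=\{M(i,j)\}_{i,j\le n}$ is its $n$-th *section*, and $\lambda_n$ is the spectral radius of $M_n$,

(iii) $\lambda=\lim_n\lambda_n$ is finite, and $M$ has been divided by it, so that $\lambda=1$,

(iv) $\eta_n=1-\lambda_n$.

The sections are allowed to be reducible. Each is a proper principal submatrix of some finite irreducible principal submatrix of $M$, so $\eta_n>0$. The sequence $(\eta_n)$ is nonincreasing.

The *weight* of a walk is the product of the entries of $M$ along it. For an index $v$ put
$$G_v(z)=\sum_{k\ge0}M^k(v,v)z^k,\qquad F_v(z)=\sum_{k\ge1}f_k(v)z^k,$$
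where $f_k(v)$ is the total weight of the walks of length $k$ from $v$ to $v$ which do not visit $v$ in between. Then $G_v=1/(1-F_v)$, the radius of convergence of $G_v$ is $1$, and $F_v(1)\le1$.

**1.2. Definition.** The matrix $M$ is

(i) *recurrent* if $F_v(1)=1$, that is, if $G_v(1)=\infty$, and *transient* otherwise,

(ii) *positive recurrent* if it is recurrent and $F_v'(1)<\infty$,

(iii) *strongly positive recurrent* if the radius of convergence of $F_v$ exceeds $1$.

We use the following standard facts, for which see [**V1**], [**V2**], [**Se2**: Chapter 6] and [**GS**]. These properties do not depend on $v$, and (iii) $\Rightarrow$ (ii). If $M$ is recurrent there is a strictly positive vector $h$ with $Mh=h$. The stochastic matrix
$$P(i,j)=M(i,j)h(j)/h(i)\tag{1.3}$$
then gives every closed walk the same weight as $M$ does. The limit
$$\nu(v)=\lim_{z\uparrow1}(1-z)G_v(z)\tag{1.4}$$
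is positive precisely when $M$ is positive recurrent, and in that case $\nu$ is the stationary distribution of $P$.

**1.5. Lemma.** *Suppose that the power series $U(z)=(1-z)G_v(z)$ has radius of convergence greater than $1$, and that $U(1)\ne0$. Then $M$ is strongly positive recurrent.*

*Proof.* The formula $F_v(z)=1-(1-z)/U(z)$ continues $F_v$ analytically to a neighborhood of $1$. Since $F_v$ has nonnegative coefficients and converges in the unit disc, its radius of convergence exceeds $1$ by Pringsheim's theorem. □

**1.6. Occasional Hypotheses.**

(GAP) There is $\theta\in[0,1)$ such that, for all large $n$, the matrix $M_n$ has at most one eigenvalue of modulus greater than $\theta$, counting algebraic multiplicities.

(GEO) There are $C,c>0$ such that $\eta_n\le Ce^{-cn}$ for all $n$.

(TRI) $M$ is *almost triangular*: there is $b\ge1$ such that either $M(i,j)=0$ whenever $j>i+b$, or $M(i,j)=0$ whenever $i>j+b$.

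Hessenberg matrices are those satisfying (TRI) with $b=1$, and band matrices satisfy both alternatives. The conjecture in [**S2**] requires the gap for all $n$. Our counterexamples satisfy it for all $n$, while our positive results need it only for large $n$.

## 2. A comparison inequality for finite matrices.

Let $A$ be a finite nonnegative matrix with spectral radius $\rho(A)$. We say that $A$ has a *simple Perron root* if $\rho(A)$ is positive and is a simple root of the characteristic polynomial. In that case exactly one irreducible diagonal block of $A$ has spectral radius $\rho(A)$. We call its index set the *basic class* of $A$.

**2.1. Definition.** Suppose that $A$ has a simple Perron root.

(i) Let $\ell_A$ and $r_A$ be positive left and right Perron vectors of the block on the basic class, with $\sum_i\ell_A(i)r_A(i)=1$, and extend them by zero. The *Perron distribution* of $A$ is
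$$\nu_A(i)=\ell_A(i)r_A(i).$$

(ii) *Kemeny's constant* of $A$ is
$$\kappa(A)=\sum_\mu\frac1{1-\mu/\rho(A)},$$
where $\mu$ runs over the eigenvalues of $A$ other than $\rho(A)$, with algebraic multiplicity.

The number $\kappa(A)$ is real. Each of its terms has real part at least $1/2$, because $|\mu|\le\rho(A)$.

If $A$ is irreducible, the matrix $A(i,j)r_A(j)/(\rho(A)r_A(i))$ is stochastic. It is similar to $A/\rho(A)$ and its stationary distribution is $\nu_A$. We call the corresponding Markov chain the *chain of $A$*.

The following identity is classical [**KS**]. We recall the proof to make clear that neither reversibility nor aperiodicity is involved.

**2.2. Lemma.** *Let $(X_t)$ be a finite irreducible Markov chain with transition matrix $Q$ and stationary distribution $\omega$. Put $T_j=\min\{t\ge0:X_t=j\}$. Then for every $i$*
$$\sum_j\omega(j)\,\mathbb E_iT_j=\kappa(Q).$$

*Proof.* Let $Z=(I-Q+\mathbf 1\omega)^{-1}$, so that $Z\mathbf 1=\mathbf 1$ and $Z(I-Q)=I-\mathbf 1\omega$. Since the mean return time to $j$ is $1/\omega(j)$, the vector $m(i)=\mathbb E_iT_j$ satisfies $(I-Q)m=\mathbf 1-e_j/\omega(j)$. Applying $Z$ and using $m(j)=0$ we get
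$$\omega(j)\,\mathbb E_iT_j=Z(j,j)-Z(i,j).$$
The sum over $j$ is $\operatorname{tr}Z-1$. The eigenvalues of $Z$ are $1$ and the numbers $1/(1-\mu)$, so this sum is $\kappa(Q)$. □

**2.3. Theorem.** *Let $A$ and $B$ be finite matrices with simple Perron roots such that $0\le A\le B$ entrywise, and put $\varepsilon=1-\rho(A)/\rho(B)$. Then for every index $i$*
$$\nu_B(i)\ \ge\ \big(1-2\varepsilon\,\kappa(B)\big)\,\nu_A(i).$$

*Proof.* The basic class of $A$ lies in the index set of one irreducible block $B'$ of $B$, and $\rho(B')\ge\rho(A)$. Suppose first that this is not the basic block of $B$. Then $\rho(B')$ is an eigenvalue of $B$ in $[\rho(A),\rho(B))$, and it contributes at least $1/\varepsilon$ to $\kappa(B)$. The right hand side of our inequality is then nonpositive and there is nothing to prove.

Otherwise replace $B$ by $B'$, and replace $A$ by its basic block, padded with zeros to the size of $B'$. This changes neither $\varepsilon$ nor the Perron distributions, and it does not increase $\kappa(B)$. So we may assume that $B$ is irreducible and that $\ell_A$ and $r_A$ are eigenvectors of $A$.

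Let $(X_t)$ be the chain of $B$, with transition matrix $Q$, and write $\kappa=\kappa(B)=\kappa(Q)$. Put
$$\phi=r_A/r_B,\qquad\psi=\ell_A/\ell_B,\qquad a=\max\phi,\qquad b=\max\psi.$$
From $Br_A\ge\rho(A)r_A$ we get $Q\phi\ge(1-\varepsilon)\phi$, and hence $\phi-Q\phi\le\varepsilon a$. Choose $i_0$ with $\phi(i_0)=a$. The process
$$\phi(X_t)+\sum_{s<t}(\phi-Q\phi)(X_s)$$
is a martingale with bounded increments, and $T_j$ is integrable. Stopping at $T_j$ gives
$$a\le\phi(j)+\varepsilon a\,\mathbb E_{i_0}T_j.$$
Averaging over $j$ with respect to $\nu_B$ and using 2.2 we find
$$\nu_B(\phi)\ge(1-\varepsilon\kappa)a.$$
Transposition preserves spectra and Perron distributions, so the same argument gives $\nu_B(\psi)\ge(1-\varepsilon\kappa)b$.

Now $\nu_A=\phi\psi\,\nu_B$ and $(a-\phi)(b-\psi)\ge0$. Therefore
$$1=\nu_B(\phi\psi)\ \ge\ b\,\nu_B(\phi)+a\,\nu_B(\psi)-ab\ \ge\ (1-2\varepsilon\kappa)ab.$$
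Since $\nu_A(i)\le ab\,\nu_B(i)$, the result follows. □

The factor $2$ cannot be lowered. Let $A_n$ be the adjacency matrix of the path with $n$ vertices and put $x=\pi/(n+1)$. The eigenvalues of $A_n$ are $2\cos kx$ for $1\le k\le n$, and $\nu_{A_n}(1)=2\sin^2x/(n+1)$. For the pair $A_n\le A_{n+1}$ one has $\varepsilon\sim\pi^2/n^3$. By dominated convergence,
$$\kappa(A_n)=\sum_{k=2}^n\frac{\cos x}{2\sin\frac{(k+1)x}2\,\sin\frac{(k-1)x}2}\ \sim\ \frac2{x^2}\sum_{k\ge2}\frac1{k^2-1}\ \sim\ \frac{3n^2}{2\pi^2}.$$
Thus $2\varepsilon\kappa(A_{n+1})$ and $1-\nu_{A_{n+1}}(1)/\nu_{A_n}(1)$ are both asymptotic to $3/n$.

## 3. Spectral criteria for recurrence.

We return to the infinite matrix of 1.1. When $M_n$ has a simple Perron root we write $\nu_n$ for its Perron distribution, extended by zero to all indices.

**3.1. Lemma.** *If $M_n$ has a simple Perron root then, for every $v$ and every $z\in[0,1]$,*
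$$G_v(z)\ge\frac{\nu_n(v)}{1-z\lambda_n}.$$

*Proof.* We may assume that $v$ is in the basic class of $M_n$. Let $Q$ be the transition matrix of the chain of the basic block, and put $s=z\lambda_n<1$. We have $M^k(v,v)\ge\lambda_n^kQ^k(v,v)$. By the strong Markov property at $T_v$,
$$\sum_ks^kQ^k(i,v)\le\sum_ks^kQ^k(v,v)\le G_v(z)$$
for every $i$ in the basic class. The average of the left hand side with respect to $\nu_n$ is $\nu_n(v)/(1-s)$. □

The hypotheses of the next result refer to nothing but the eigenvalues of the sections.

**3.2. Theorem.** *Under 1.1 suppose that $M_n$ has a simple Perron root for all $n\ge m$, and put*
$$\delta_n=2\,\kappa(M_{n+1})\Big(1-\frac{\lambda_n}{\lambda_{n+1}}\Big).$$

(i) *If $\delta_n<1$ for all $n\ge m$ and*
$$\limsup_{N\to\infty}\ \frac1{\eta_N}\prod_{n=m}^{N-1}(1-\delta_n)=\infty,$$
*then $M$ is recurrent.*

(ii) *If $\sum_n\delta_n<\infty$ then $M$ is positive recurrent, and for all large $n$*
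$$\sum_{v>n}\nu(v)\le\sum_{j\ge n}\delta_j.$$

*Proof.* In case (ii) we may increase $m$ so as to have $\delta_n<1$ for $n\ge m$ as well. Apply 2.3 to $M_j$, padded with zeros, and $M_{j+1}$. Iterating, we get
$$\nu_N(v)\ge\nu_n(v)\prod_{j=n}^{N-1}(1-\delta_j),\qquad m\le n\le N.\tag{$\dagger$}$$

For (i), choose $v$ with $\nu_m(v)>0$. By 3.1 we have $G_v(1)\ge\nu_N(v)/\eta_N$ for all $N\ge m$. Hence $G_v(1)=\infty$ by $(\dagger)$.

For (ii), fix $z<1$ and let $N\to\infty$ in 3.1. Using $(\dagger)$ we obtain
$$(1-z)G_v(z)\ge\nu_n(v)\prod_{j\ge n}(1-\delta_j).$$
By 1.4 the same lower bound holds for $\nu(v)$. It is positive for some $v$, so $M$ is positive recurrent. Summing over $v\le n$ gives
$$\sum_{v\le n}\nu(v)\ \ge\ \prod_{j\ge n}(1-\delta_j)\ \ge\ 1-\sum_{j\ge n}\delta_j.\qquad\square$$

## 4. Sections with a uniform gap.

Under (GAP), Kemeny's constant grows at most linearly in $n$. This turns 3.2 into a statement about the Perron roots alone. Strong positive recurrence will require a second use of the gap.

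**4.1. Theorem.** *Assume 1.1 and* (GAP).

(i) *If $\limsup_n n\eta_n<(1-\theta)/4$ then $M$ is recurrent.*

(ii) *If $\sum_n\eta_n<\infty$ then $M$ is positive recurrent. Moreover, for every $C>2/(1-\theta)$ and all large $n$,*
$$\sum_{v>n}\nu(v)\le C\Big(n\eta_n+\sum_{j>n}\eta_j\Big).$$

(iii) *If* (GEO) *holds then $M$ is strongly positive recurrent.*

*Proof.* For large $n$ we have $\lambda_n>\theta$. Hence $M_n$ has a simple Perron root and
$$\kappa(M_{n+1})\le\frac{n}{1-\theta/\lambda_{n+1}}.$$
Given $C>2/(1-\theta)$, it follows that $\delta_n\le Cn(\eta_n-\eta_{n+1})$ for all large $n$. Summation by parts then gives, for large $n$ and all $N>n$,
$$\sum_{j=n}^{N-1}\delta_j\le C\Big(n\eta_n+\sum_{j=n+1}^{N-1}\eta_j\Big).\tag{$\ddagger$}$$
Part (ii) follows from $(\ddagger)$ and 3.2.ii.

For (i), choose $C$, $c$ and a large $m$ such that $n\eta_n\le c$ for $n\ge m$ and $\gamma:=Cc<1/2$. Then $\delta_n\le\gamma$ for $n\ge m$, and $(\ddagger)$ gives
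$$\sum_{n=m}^{N-1}\delta_n\le\gamma\log N+O(1).$$
Since $-\log(1-\delta_n)\le\delta_n/(1-\gamma)$, the expression in 3.2.i is at least a positive constant times $N^{1-\gamma/(1-\gamma)}$. This tends to infinity, so $M$ is recurrent.

Let us prove (iii). By (ii), $M$ is positive recurrent and
$$\tau_n:=\sum_{v>n}\nu(v)$$
decays exponentially. Write $u_k=M^k(1,1)$ and $u_k^{(n)}=M_n^k(1,1)$.

Consider the chain with transition matrix 1.3, started at $1$. The difference $u_k-u_k^{(n)}$ is the probability that it is at $1$ at time $k$, having left $\{1,\dots,n\}$ before. Stationarity of $\nu$ gives $P^s(1,v)\le\nu(v)/\nu(1)$ for all $s$. Therefore
$$0\le u_k-u_k^{(n)}\le k\tau_n/\nu(1).\tag{4.2}$$

Now let $M_n^\circ$ be $M_n$ with its first row and column removed. For large $n$, let $\mu_1,\dots,\mu_{n-1}$ be the eigenvalues of $M_n$ other than $\lambda_n$. By Cramer's rule, for $|z|>1$,
$$\sum_{k\ge0}u_k^{(n)}z^{-k-1}=\frac{\det(z-M_n^\circ)}{\det(z-M_n)}.$$
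Multiplying by $z-\lambda_n$ we get
$$1+\sum_{k\ge0}\big(u_{k+1}^{(n)}-\lambda_nu_k^{(n)}\big)z^{-k-1}=\frac{\det(z-M_n^\circ)}{\prod_i(z-\mu_i)}.$$
The right hand side is holomorphic for $|z|>\theta$. Put $t=(1+\theta)/2$ and $L=4/(1-\theta)$. On the circle $|z|=t$, each factor of the denominator has modulus at least $(1-\theta)/2$. The eigenvalues of $M_n^\circ$ have modulus at most $1$, so the numerator has modulus at most $2^{n-1}$. Cauchy's estimate yields
$$\big|u_{k+1}^{(n)}-\lambda_nu_k^{(n)}\big|\le L^nt^k.$$
Combining this with 4.2 and with $u_k^{(n)}\le1$, we obtain for all $k$ and all large $n$
$$|u_{k+1}-u_k|\le L^nt^k+\eta_n+(2k+1)\tau_n/\nu(1).$$

Choose $a>0$ with $L^at<1$ and take $n=\lfloor ak\rfloor$. All three terms then decay exponentially in $k$. So $(1-z)G_1(z)$ has radius of convergence greater than $1$. Its value at $1$ is $\nu(1)>0$, and 1.5 applies. □

## 5. Almost triangular matrices.

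The two necessary conditions which follow are not new: both are found in [**S2**], where the second is credited to earlier work. Their proofs are short, and we include them in the form that we use. Throughout this section $f_k=f_k(1)$ and $F=F_1$, and $F^{(n)}$ is the first return series of $M_n$ at the index $1$.

**5.1. Proposition.** *Assume 1.1 and* (TRI). *If $M$ is recurrent then*
$$\eta_n\le\sum_{k>n/b}f_k.$$
*In particular, positive recurrence implies $\sum_n\eta_n<\infty$, and strong positive recurrence implies* (GEO).

*Proof.* After transposing if necessary, assume that $M(i,j)=0$ for $j>i+b$. A closed walk at $1$ of positive weight and of length $k\le n/b$ then stays in $\{1,\dots,n\}$.

Put $s=\sum_{k\le n/b}f_k$, which we may assume is positive. As $1/s\ge1$, we have
$$F^{(n)}(1/s)\ge\sum_{k\le n/b}f_k/s=1.$$
So $\sum_kM_n^k(1,1)s^{-k}$ diverges, whence $\lambda_n\ge s$. Recurrence gives $1-s=\sum_{k>n/b}f_k$. □

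**5.2. Proposition.** *Under 1.1, strong positive recurrence implies* (GAP).

*Proof.* By aperiodicity the only zero of $1-F$ in the closed unit disc is $z=1$, and it is simple. Choose $t>1$ such that $F(t)<\infty$ and $1-F$ has no other zero with $|z|\le t$.

Given $i\ne1$, fix a shortest walk from $1$ to $i$ and a shortest walk from $i$ to $1$. Inserting between them a closed walk at $i$ which avoids $1$ produces a first return walk at $1$, and distinct closed walks produce distinct results. Hence $\sum_k(M_n^\circ)^k(i,i)t^k<\infty$ for $2\le i\le n$, and therefore $\rho(M_n^\circ)\le1/t$.

For $|z|<t$, Schur's determinant formula reads
$$\det(I-zM_n)=\big(1-F^{(n)}(z)\big)\det(I-zM_n^\circ),$$
and the last factor does not vanish. The coefficients of $F^{(n)}$ increase to those of $F$, so $F^{(n)}\to F$ uniformly for $|z|\le t$. Fix $t'\in(1,t)$. By Rouché's theorem, $\det(I-zM_n)$ has exactly one zero with $|z|<t'$ when $n$ is large. This is (GAP) with $\theta=1/t'$. □

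Theorem 4.1 supplies the converses, and we arrive at the announced characterization.

**5.3. Theorem.** *Assume 1.1 and* (TRI). *Then:*

(i) *$M$ is strongly positive recurrent if and only if both* (GAP) *and* (GEO) *hold.*

(ii) *If* (GAP) *holds, $M$ is positive recurrent if and only if $\sum_n\eta_n<\infty$.*

*Proof.* Combine 4.1, 5.1 and 5.2. □

That (GAP) cannot be omitted from (i) is shown by the tridiagonal examples in [**S2**: Section 6]. We shall now see that (GEO) cannot be omitted either.

## 6. Sections with a single nonzero eigenvalue.

Fix a sequence $0<c_1<c_2<\cdots$ converging to $1$. Put $c_0=0$ and $p_n=c_n-c_{n-1}$. Let $Y_1,Y_2,\dots$ be independent random positive integers with $\mathbb P(Y_t=n)=p_n$.

**6.1. Definition.** We denote by $\mathcal M(c)$ the class of irreducible aperiodic nonnegative matrices $M$ such that
$$\det(z-M_n)=z^{n-1}(z-c_n),\qquad n\ge1.$$

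Every such matrix satisfies 1.1 with $\lambda_n=c_n$. It also satisfies (GAP), with $\theta=0$ and for all $n$. Consider the two stochastic matrices
$$R=\begin{bmatrix}p_1&p_2&p_3&p_4&\cdots\\p_1&p_2&p_3&p_4&\cdots\\p_1&p_2&p_3&p_4&\cdots\\p_1&p_2&p_3&p_4&\cdots\\\vdots&\vdots&\vdots&\vdots&\ddots\end{bmatrix},\qquad
H=\begin{bmatrix}p_1&p_2&p_3&p_4&\cdots\\c_1&p_2&p_3&p_4&\cdots\\0&c_2&p_3&p_4&\cdots\\0&0&c_3&p_4&\cdots\\\vdots&\vdots&\vdots&\vdots&\ddots\end{bmatrix}.$$

**6.2. Proposition.** *Both $R$ and $H$ belong to $\mathcal M(c)$. The matrix $R$ is strongly positive recurrent, and*
$$H^k(1,1)=c_1c_2\cdots c_k,\qquad k\ge1.$$

*Proof.* Both matrices are irreducible and have a positive diagonal. The section $R_n$ has rank one and trace $c_n$, so $R\in\mathcal M(c)$. The first return series of $R$ at $1$ is $p_1z/(1-(1-p_1)z)$, whose radius of convergence exceeds $1$.

The matrix $H$ is the transition matrix of the random exchange process
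$$X_t=\max(X_{t-1}-1,\,Y_t).$$
If $X_0=i$ then
$$X_k=\max\big(i-k,\ Y_1-(k-1),\ \dots,\ Y_{k-1}-1,\ Y_k\big).$$
For $i=1$, we have $X_k=1$ exactly when $Y_{k+1-s}\le s$ for $s=1,\dots,k$. This gives the formula for $H^k(1,1)$.

Now let $i\le n$. The chain stays in $\{1,\dots,n\}$ up to time $n$ if and only if $Y_1,\dots,Y_n\le n$, an event which does not depend on $i$. Neither does $X_n$ depend on $i$, because $i-n<Y_n$. So all rows of $(H_n)^n$ are equal, and $H_n$ has at most one nonzero eigenvalue, counting multiplicities. Every row of $H_n$ has sum $c_n$, so that eigenvalue is $c_n$. □

**6.3. Theorem.** *There are a transient stochastic Hessenberg matrix and a strongly positive recurrent stochastic matrix whose $n$-th sections both have characteristic polynomial*
$$z^{n-1}\Big(z-\frac n{n+2}\Big)$$
*for every $n$. Consequently a uniform gap does not imply recurrence. Moreover, none of recurrence, positive recurrence and strong positive recurrence is determined by the spectra of the sections.*

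*Proof.* Take $c_n=n/(n+2)$ in 6.2. Then $H^k(1,1)=2/((k+1)(k+2))$, which is summable. □

In fact $H$ is the worst member of its class, and this lets us say exactly what these spectra do imply.

**6.4. Theorem.** *The class $\mathcal M(c)$ always contains a strongly positive recurrent matrix. All of its members are*

(i) *recurrent if and only if $\sum_nc_1c_2\cdots c_n=\infty$,*

(ii) *positive recurrent if and only if $\sum_n(1-c_n)<\infty$,*

(iii) *strongly positive recurrent if and only if $1-c_n$ decays exponentially.*

*Proof.* The first assertion is part of 6.2. The conditions in (ii) and (iii) are sufficient by 4.1, and they are necessary by 5.1 applied to $H$. The condition in (i) is necessary by 6.2.

For its sufficiency, let $M\in\mathcal M(c)$. By the Cayley–Hamilton theorem,
$$(M_{n+1})^{n+1}(1,1)=c_{n+1}(M_{n+1})^n(1,1)\ge c_{n+1}(M_n)^n(1,1).$$
Since $M(1,1)=c_1$, induction gives $M^n(1,1)\ge c_1\cdots c_n$. □

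In particular, $H$ is transient whenever $n(1-c_n)$ has a limit greater than $1$. So the order $1/n$ in 4.1.i is the correct one.

One might suspect that the failure of the conjecture is caused by the unbounded jumps of the exchange process. Our next example shows that it is not.

**6.5. Theorem.** *There is an irreducible aperiodic nonnegative matrix $M$, with $M(i,j)=0$ for $|i-j|>2$, such that for all $N,k\ge1$*
$$\det(z-M_N)=z^{N-1}\big(z-c_{\lceil N/2\rceil}\big)\qquad\text{and}\qquad M^k(1,1)=\prod_{i=1}^kc_{\lceil i/2\rceil}.$$
*For $c_n=n/(n+1)$ this matrix is transient.*

*Proof.* Denote the index $2n-1$ by $b_n$ and the index $2n$ by $a_n$, and say that both have *level* $n$. Let the nonzero entries of $M$ be
$$\begin{array}{lll}M(b_n,b_{n+1})=c_n,\quad&M(b_n,b_n)=p_n,\quad&M(b_n,a_{n-1})=p_n,\\[2pt]M(a_n,b_{n+1})=c_n,&M(a_n,b_n)=c_n,&M(a_n,a_{n-1})=c_n,\end{array}$$
where the last column is absent for $n=1$. This matrix is pentadiagonal, irreducible and aperiodic.

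Passing to levels identifies the closed walks of length $k$ with the functions $x:\mathbb Z/k\to\{1,2,\dots\}$ satisfying $|x_{t+1}-x_t|\le1$. Indeed, the walk is at $a_{x_t}$ at time $t$ if $x_{t-1}=x_t+1$, and at $b_{x_t}$ otherwise. Call $t$ a *peak* of $x$ if neither $x_{t-1}$ nor $x_{t+1}$ equals $x_t+1$. The weight of the walk is
$$w(x)=\prod_{t\text{ a peak}}p_{x_t}\prod_{t\text{ not a peak}}c_{x_t}.$$

Index $k$ of the variables $Y_s$ by $\mathbb Z/k$. Let $d$ be the cyclic distance and put
$$X_t=\max_s\big(Y_s-d(s,t)\big).$$
Thus $X$ is the least $1$-Lipschitz function above $Y$. We claim that $X=x$ if and only if $Y\le x$, with equality at every peak of $x$.

Suppose that $X=x$ and $Y_t<x_t$. The maximum defining $X_t$ is then attained at some $s\ne t$. A neighbor of $t$ which is closer to $s$ has level $x_t+1$, so $t$ is not a peak. Conversely, suppose that $Y\le x$ with equality at the peaks. Then $X\le x$. From any $t$ one can climb, one level at each step, to a peak $s$. This gives
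$$X_t\ge Y_s-d(s,t)=x_s-d(s,t)\ge x_t,$$
proving the claim. It follows that $w(x)=\mathbb P(X=x)$.

A closed walk can reach $a_n$ only from level $n+1$. So the closed walks of $M_{2n-1}$ and those of $M_{2n}$ are both exactly those with $\max x\le n$. Since $\max X=\max Y$,
$$\operatorname{tr}(M_{2n-1})^k=\operatorname{tr}(M_{2n})^k=\mathbb P(\max Y\le n)=c_n^k$$
for all $k\ge1$. By Newton's identities the characteristic polynomials are as stated.

The closed walks starting at $b_1$ are those with $x_0=x_{-1}=1$. The event $X_0=X_{-1}=1$ says that $Y_s\le1+\min(s,k-1-s)$ for $0\le s<k$. Its probability is $\prod_{i=1}^kc_{\lceil i/2\rceil}$, as required.

Finally, if $c_n=n/(n+1)$ then $M^{2j+1}(1,1)\le M^{2j}(1,1)=(j+1)^{-2}$. Hence $M$ is transient. □

## 7. Symmetric matrices and Leslie matrices.

We conclude with two classes in which less spectral information suffices. For the first, the original conjecture is an easy consequence of the spectral theorem. An irreducible tridiagonal matrix is diagonally similar to a symmetric one, so the next result shows that the bandwidth in 6.5 is the least possible.

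**7.1. Proposition.** *Under 1.1, suppose that $M$ is diagonally similar to a symmetric matrix. Then $M$ is strongly positive recurrent if and only if* (GAP) *holds.*

*Proof.* One implication is 5.2. For the other we may assume that $M$ is symmetric. For large $n$ the spectral theorem provides $w_n\in[0,1]$ such that
$$\big|M_n^k(1,1)-w_n\lambda_n^k\big|\le\theta^k,\qquad k\ge1.$$
If $w$ is a limit point of $(w_n)$, then $|M^k(1,1)-w|\le\theta^k$ for all $k\geq 1$. We have $w>0$, because $G_1$ has radius of convergence $1$. Now apply 1.5. □

The second class consists of the matrices whose only nonzero entries are $M(k,k+1)=1$ and $M(k,1)=f_k$, that is, of transposed Leslie matrices up to diagonal similarity. Here $F_1(z)=\sum_kf_kz^k$, and $1/\lambda_n$ is the positive solution of $\sum_{k\le n}f_kz^k=1$. The following statement is Conjecture 1 of [**S2**], where it is proved for $\alpha\ge1$. For $\alpha=0$ it says that, in this class, 5.3.ii holds without (GAP).

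**7.2. Theorem.** *Let $f_k\ge0$, with infinitely many nonzero terms and $\sum_kf_k\le1$. For large $n$ let $x_n\geq 0$ be the solution of*
$$\sum_{k\le n}f_k(1+x_n)^k=1.$$
*Then, for every $\alpha\ge0$, the series $\sum_nn^\alpha x_n$ converges if and only if $\sum_kf_k=1$ and $\sum_kk^{\alpha+1}f_k<\infty$.*

*Proof.* Put $r_n=1-\sum_{k\le n}f_k$ and $S_n=r_0+\dots+r_n$. The stated condition on $(f_k)$ is equivalent to $\sum_nn^\alpha r_n<\infty$. Since $(1-r_n)(1+x_n)\le1$, we have $x_n\le r_n/(1-r_n)$. This proves that the condition is sufficient.

Conversely, suppose that $\sum_nn^\alpha x_n<\infty$. The sequence $(x_n)$ is nonincreasing and summable, so $nx_n\to0$. Hence, for large $n$,
$$r_n=\sum_{k\le n}f_k\big((1+x_n)^k-1\big)\le x_ne^{nx_n}\sum_{k\le n}kf_k\le2x_nS_n.$$
Thus $\sum_nr_n/S_n<\infty$. By the Abel–Dini theorem this series would diverge if $S_n\to\infty$, so $(S_n)$ is bounded. It follows that $r_n=O(x_n)$, and therefore $\sum_nn^\alpha r_n<\infty$. □
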